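\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\eps}{\epsilon}
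\newcommand{\rd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Destruction of edge states]{Destruction of edge states by bounded potentials in one-edge quantum Hall systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau Hamiltonian with field $b$ on a half-plane with Dirichlet boundary conditions, perturbed by an electric potential bounded by $M$. Edge states are known to survive in the Landau gaps, at distance more than $M$ from the Landau levels. We prove that they need not survive anywhere else. For every $M>0$ we construct a smooth potential, bounded by $M$, which dynamically localizes all energies at distance less than $M$ from a Landau level. Thus an arbitrarily small potential can stop the edge channels that cross a higher Landau level, and a potential of size $b$ can make the whole spectrum pure point. On bounded energy ranges the potential may be taken as a periodic function plus an Anderson-type random potential. In the plane this gives homogeneous random Landau Hamiltonians, with potential of size arbitrarily close to $b$, that have no delocalized state and no Hall conductance below any prescribed energy.
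\end{abstract}

\maketitle

\tableofcontents

\noindent {\bf AMS 2020 Mathematics Subject Classification:} 35J10, 81Q10, 81V70, 82B44.\\
\noindent {\bf Keywords:} Magnetic Schr\"odinger operators, edge states, dynamical localization.

\section{Introduction}

An electron confined to a half-plane and subject to a constant magnetic field $b>0$ has two kinds of states. \emph{Edge states} have energy between two Landau levels $E_nb$, $E_n=2n-1$, and run along the boundary. \emph{Bulk states} have energy close to a Landau level. Hislop, Popoff and Soccorsi \cite{HPS} showed that the latter stay away from the boundary and carry a very small current. Halperin's explanation of the quantum Hall effect \cite{Ha} rests on the stability of this picture when an electric potential $V$ is added.

Two families of theorems express this stability. In the half-plane, edge currents and continuous spectrum persist between the Landau levels when $V$ is small compared with $b$ \cite{MMP,DBP,FGW,HS}. The edge conductance is quantized in every gap of the operator in the plane \cite{KS,CG}, and this forces absolutely continuous spectrum \cite{BW,BY}. Becker and Yang \cite{BY} recently obtained the same conclusion in a mobility gap with non-zero index. In the plane, the edges of the disordered Landau bands are localized \cite{CH}, but each band contains a delocalized energy. This was proved by Germinet, Klein and Schenker \cite{GKS1,GKS2} under the disjoint bands condition, which for a centered range of values reads $\|V\|_\infty<b$. They also treated unbounded random potentials at weak coupling.

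These results do not say whether anything is protected against \emph{all} bounded potentials at the energies that a potential can reach from a Landau level. There are two reasons to expect some protection. First, $n-1$ edge branches cross the $n$-th Landau level, all in the same direction, and the only other states nearby are the almost immobile bulk states. Second, although strong disorder localizes a lattice model completely \cite{AM}, a bounded potential in the continuum is eventually small compared with the kinetic energy. Extended states are therefore expected to float upwards without disappearing \cite{Kh,La}.

In this article we show that there is no such protection. For each size of the potential we determine the energies at which edge states can be destroyed, and we find that $\|V\|_\infty=b$ is the exact threshold for the existence of continuous spectrum.

Our starting point comes from the physics literature. A weak periodic potential can open narrow gaps with unusual Hall conductances \cite{TKNN}, and in an array of one-dimensional channels the conductance is selected by the way the channels are paired \cite{Ya,KML}. Our task is to localize all the energies between such gaps at once. We use a normal form in the spirit of \cite{Ne}, whose resonant terms we cancel by correcting the potential. The last steps adapt Wegner's estimate \cite{We}, the multiscale analysis \cite{FS,Sp,DK}, the passage from fixed energy bounds to dynamical localization (compare \cite{ETV}), and the idea of successive barriers \cite{SS}.

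\subsection{The Hamiltonian and its fibers}

\paragraph{Fiber decomposition}
We take $b=1$, see Section \ref{SS:b}. Let $\Omega$ be the half-plane $\R_+^*\times\R$ or the plane, with points $\br=(x,y)$. For a bounded real function $V$ put
$$ H(V):=H_0+V,\qquad H_0:=-\partial_x^2+(-i\partial_y-x)^2, $$
with Dirichlet conditions on $\partial\Omega$. If $V=U(x)$, the Fourier transform in $y$ decomposes $H(U)$ into the operators
$$ \gh(k):=-\partial_x^2+(x-k)^2+U(x),\qquad k\in\R, $$
on the half-line or the line. Their eigenvalues $\lambda_1(k)<\lambda_2(k)<\dots$ and real normalized eigenfunctions $u_m(\cdot,k)$ are analytic in $k$. We call $(m,k)$ a \emph{mode}, and a \emph{Fermi point at energy $\tau$} if $\lambda_m(k)=\tau$. We also write $k$ for the operator $-i\partial_y$. Multiplication by $e^{ipy}$ moves the fiber $k$ to the fiber $k+p$.

\paragraph{Protected energies}
For $M>0$ set
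$$ \cO_M:=(-\infty,E_1)\cup\bigcup_{m\geq1}(E_m-M,E_m+M). $$
Thus $\cO_M=\R$ if $M>1$, and $\cO_1=\R\setminus\{2,4,\dots\}$. If $\|V\|_\infty\leq M<1$, each interval $(E_n+M,E_{n+1}-M)$ is a gap of the operator in the plane, with Hall conductance $n$. By the results quoted above, it then belongs to the absolutely continuous spectrum in the half-plane. So localization is impossible outside $\overline{\cO_M}$. This fact is not used in our proofs.

\subsection{Main results and outline}

Our first result says that localization is possible throughout $\cO_M$.

\begin{theorem}\label{T:all}
Let $M>0$ and let $\Omega$ be the half-plane or the plane. There is a real $V\in C^\infty(\overline\Omega)$ with $\|V\|_\infty\leq M$ such that $H=H(V)$ has pure point spectrum in $\cO_M$, and
$$ \sup_{t\in\R}\big\||\br|^pe^{-itH}\one_J(H)\psi\big\|<\infty $$
for every compact $J\subset\cO_M$, every $p>0$ and every compactly supported $\psi\in L^2(\Omega)$. In particular, for $M=1$ the whole spectrum of $H$ is pure point.
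\end{theorem}

For $M<1$ the half-plane operator of Theorem \ref{T:all} changes spectral type exactly at the energies $E_n+M$ and $E_{n+1}-M$. All its states near each Landau level are localized, however small $M$ is.

On a compact set of energies the potential can be chosen statistically homogeneous, and the localization is uniform in space. Let $\chi_a$ be the indicator function of the unit square centered at $a\in\Z^2$, and let $\|\cdot\|_1$, $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms.

\begin{theorem}\label{T:random}
Let $M>0$ and let $J\subset\cO_M$ be compact. There are a square lattice $\Gamma$, a smooth $\Gamma$-periodic function $V_{\rm per}$ and a function $0\leq v\in C_0^\infty(\R^2)$ with the following property. Let $(\omega_\gamma)_{\gamma\in\Gamma}$ be independent and uniform on $[-1,1]$, and put
$$ V_\omega:=V_{\rm per}+\sum_{\gamma\in\Gamma}\omega_\gamma v(\cdot-\gamma). $$
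Then $\sup_\omega\|V_\omega\|_\infty<M$, and the operator $H_\omega=H(V_\omega)$ in the plane satisfies
\begin{equation}\label{E:DL}
\dE\Big[\sup_{|f|\leq1}\|\chi_af(H_\omega)\one_J(H_\omega)\chi_{a'}\|_1\Big]\leq C_p(1+|a-a'|)^{-p}
\end{equation}
for all $p>0$ and $a,a'\in\Z^2$. Both statements hold in the half-plane after adding to $V_\omega$ a smooth non-random potential, periodic in $y$ and supported in a strip along the edge.
\end{theorem}

\begin{corollary}\label{C:Hall}
Let $M>1$ and $\Lambda>0$. There is a random potential as in Theorem \ref{T:random}, bounded by $M$, such that the operator in the plane is dynamically localized on $(-\infty,\Lambda]$ and has zero Hall conductance at every Fermi energy below $\Lambda$.
\end{corollary}

Hence the disjoint bands condition in \cite{GKS1,GKS2} is sharp for ergodic potentials. For $\|V\|_\infty<1$ there is a delocalized energy below $2$, while any larger bound allows no universal estimate on the lowest one.

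\begin{remark}
These potentials are carefully designed, and their localization lengths are very large. The results exclude a general stability theorem, but they say nothing about typical disorder. We do not claim that a single homogeneous potential works at all energies.
\end{remark}

The construction goes as follows. In Section \ref{S:bands} we take a slowly varying periodic potential $U(x)$. It turns the bulk states into channels running along $y$ in both directions. In Section \ref{S:gaps} a weak potential pairs these channels and opens gaps, in the half-plane too, at a fine net of energies. After adding a slowly varying function of $y$, every energy meets horizontal strips where it lies in a gap. In Section \ref{S:wall} we build a vertical wall which is impenetrable up to a high power of the coupling constant and leaves those gaps open. In Section \ref{S:loc} the strips and the walls cut the sample into cells, and we deduce the theorems.

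\subsection{Influence of the magnetic field strength}\label{SS:b}

The dilation $\br\mapsto b^{1/2}\br$ transforms the Hamiltonian with field $b$ and potential $bV(b^{1/2}\,\cdot)$ into $bH(V)$. Our results therefore hold for every $b>0$, with $\cO_M$ replaced by $b\,\cO_{M/b}$. The half-plane operator has absolutely continuous spectrum whenever $\|V\|_\infty<b$, and may have pure point spectrum when $\|V\|_\infty=b$.

\section{Band functions of a striped potential}\label{S:bands}

In this section we choose the background $U$, a finite set of energies, and a pairing of the Fermi points at each of them. Until Section \ref{SS:all}, $M$ and $J$ are fixed. We put $K:=700$ and fix $N$ with $E_N>10+\max(J\cup\{0\})$.

\subsection{Tails of the eigenfunctions}

\begin{lemma}\label{L:tails}
Assume that $\|U\|_\infty\leq2$.
\begin{enumerate}[i)]
\item On the line there is $C$, depending only on $N$, such that for $m\leq N+1$ and $t=x-k$,
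$$ |u_m(x,k)|\leq C(1+|t|)^Ce^{-t^2/2},\qquad |u_m(x,k)|\geq C^{-1}|t|^{-C}e^{-t^2/2}\ \text{ if }|t|\geq C. $$
\item On the line or the half-line, fix $p\in\R$. Let $f_\alpha$ and $\tilde f_\alpha$ be eigenfunctions of $\gh(k_\alpha)$ and $\gh(k_\alpha+p)$ with the same eigenvalue $\lambda_\alpha$. If the couples $(k_\alpha,\lambda_\alpha)$ are distinct, the products $f_\alpha\tilde f_\alpha$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\exp(-t^2/2+\int^t\rho)$ solves $\gh(k)f=\lambda f$ if $\rho'-2t\rho+\rho^2=1+U-\lambda$. For $t\geq t_0$, with $t_0$ depending only on a bound for $|\lambda|$, the equation
$$ \rho(t)=-\int_t^\infty e^{t^2-s^2}\big(1+U(k+s)-\lambda-\rho(s)^2\big)\rd s $$
has a solution $\rho=O(1/t)$, by contraction. The corresponding $f$ is square integrable at $+\infty$, so it is proportional to the eigenfunction. The same argument applies at $-\infty$. By Gronwall's lemma on $[-t_0,t_0]$ and the normalization, the values of $|u_m|$ at $t=\pm t_0$ are bounded above and below. This gives i).

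The equation also shows that $\rho(t)=\rho_k(t)+\lambda/(2t)+O(t^{-3})$, where $\rho_k$ does not depend on $\lambda$. As $x\to+\infty$ we get $|f_\alpha\tilde f_\alpha|=\exp(-x^2+(2k_\alpha+p)x+O(\log x))$. If $k_\alpha=k_\beta$, the quotient of the two products is asymptotic to $cx^{\lambda_\alpha-\lambda_\beta}$ with $c\neq0$. So the modulus of the quotient of any two products tends to $0$ or $\infty$, and ii) follows.
\end{proof}

\subsection{The background and the pairing of its channels}

We choose an amplitude $A$ and a margin $\delta>0$, with $A+2\delta<M$, as follows.
\begin{itemize}
\item If $M>1$, take $0<\mu<1/2$ with $1+2\mu<M$, and put $A:=1+\mu$, $\delta:=\mu/20$.
\item If $M\leq1$, we require the $10\delta$-neighborhood of $J$ to lie in $\cO_A$.
\end{itemize}
Let $g$ be smooth and $1$-periodic, with exactly two critical points per period, both non-degenerate, $g(0)=-A$ and $g(1/2)=A$. If $M>1$, we also require the four numbers $1/g'(t)$ with $g(t)=\pm1$ to be linearly independent over $\mathbb Q$. For large $D$ we set
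$$ U(x):=g(x/D). $$
On the line, $\lambda_m(Dt)$ is the $m$-th eigenvalue of $-\partial_x^2+x^2+g(t+x/D)$. The function $g(t+x/D)-g(t)$ and its $t$-derivatives are $O(|x|/D)$. Perturbation theory therefore gives, for $m\leq N+1$,
\begin{equation}\label{E:limit}
\lambda_m(Dt)\longrightarrow E_m+g(t)\quad\text{in }C^2(\R/\Z)\text{ as }D\to\infty.
\end{equation}
So for large $D$ the $D$-periodic function $\lambda_m$ has one minimum and one maximum per period, with values within $\delta$ of $E_m\mp A$. Its graph consists of rising arcs $\sR_{m,j}$, located over approximately $D(j,j+\frac12)$, and falling arcs $\sF_{m,j}$, over approximately $D(j+\frac12,j+1)$, with $j\in\Z$. A maximum joins $\sR_{m,j}$ to $\sF_{m,j}$, and a minimum joins $\sR_{m,j}$ to $\sF_{m,j-1}$.

Before choosing $D$, we fix finitely many disjoint closed intervals $I_i$ of positive length in the $\delta$-neighborhood of $J$. They avoid the numbers $E_m\pm A$, and also $2m\pm\mu/2$ if $M>1$. We choose them so that each $E\in J$ is within $\delta$ of all the points of some $I_i$. One energy $\tau_i\in I_i$ will be selected in each.

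At energy $\tau=\tau_i$ we pair each rising Fermi point with a falling one. If $M\leq1$, at most one band $m$ reaches $\tau$, and we use $\sR_{m,j}\sim\sF_{m,j-m}$. If $M>1$, the bands $m$ and $m+1$ overlap around the energy $2m$, and we use
$$
\begin{array}{llll}
\text{(a)}& \sR_{m,j}\sim\sF_{m,j-m}, & \sR_{m+1,j}\sim\sF_{m+1,j-1}, & 2m-1\leq\tau<2m-\frac\mu2,\\[2pt]
\text{(b)}& \sR_{m,j}\sim\sF_{m+1,j-m-1}, & \sR_{m+1,j}\sim\sF_{m,j}, & |\tau-2m|\leq\frac\mu2,\\[2pt]
\text{(c)}& \sR_{m,j}\sim\sF_{m,j}, & \sR_{m+1,j}\sim\sF_{m+1,j-m-1}, & 2m+\frac\mu2<\tau<2m+1.
\end{array}
$$
Rule (a) with $m=1$ is also used for $\tau<1$. A relation is void if its band does not reach $\tau$. We say that a relation $\sR_{\cdot,j}\sim\sF_{\cdot,j-\sigma}$ has \emph{shift} $\sigma$. In every case,
\begin{equation}\label{E:shift}
\text{the sum of the shifts at energy }\tau\text{ is }n(\tau):=\#\{m:\min\lambda_m<\tau\}.
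\end{equation}
The next lemma says that pairings at nearby energies do not link the arcs into infinite chains.

\begin{lemma}\label{L:label}
Let $E_*\in J$ and $\Sigma:=\{(m,k):|\lambda_m(k)-E_*|\leq5\delta\}$. There is a locally constant function $\iota:\Sigma\to\Z$ which takes equal values on paired Fermi points and satisfies $|\iota(m,k)-k/D|\leq N+2$.
\end{lemma}

\begin{proof}
Let $M>1$. If $2m-1\leq E_*\leq2m$, or if $m=1$ and $E_*<1$, we give the label $j$ to
$$ \sR_{m,j},\quad\sF_{m,j-m},\quad\sR_{m+1,j-m},\quad\sF_{m+1,j-m-1}. $$
Only these two bands meet $\Sigma$. The only extrema that can lie in $\Sigma$ are the minima of $\lambda_{m+1}$ and, if $m=1$, those of $\lambda_1$. They join arcs with equal labels. So do rules (a) and (b), as well as rule (c) for $m-1$ just below the energy $2m-1$. If $2m<E_*<2m+1$, we give the label $j$ to
$$ \sR_{m,j},\quad\sF_{m,j},\quad\sR_{m+1,j},\quad\sF_{m+1,j-m-1}. $$
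This is compatible with the maxima of $\lambda_m$, with (b) and (c), and with (a) for $m+1$ just above $2m+1$. If $M\leq1$, we give the label $j$ to $\sR_{m,j}$ and $\sF_{m,j-m}$. The only extrema that can lie in $\Sigma$ are then the minima of $\lambda_1$.
\end{proof}

\subsection{Choice of the energies}

For a pair $\alpha$, let $p_\alpha$ be the momentum of its rising point minus that of its falling point, and let $\Phi_\alpha$ be the product of the two eigenfunctions. Up to translation by $D\Z$, the pairs at all the energies $\tau_i$ form finitely many \emph{classes} $s=1,\dots,r$. We write $q_s$ for the common value of $p_\alpha$ in the class $s$, and $q:=(q_1,\dots,q_r)$. Since the $I_i$ avoid the band edges, $cD\leq|q_s|\leq CD$, uniformly in $\tau_i\in I_i$.

Pick one pair in the class $s$, with product $\Phi_s$ and mean momentum $x_s$. Let $w_s$ be the translate to $x_s$ of a fixed smooth non-negative bump supported in $[-1,1]$. The Gaussian factors in Lemma \ref{L:tails}\,i) multiply to $\exp(-(x-x_s)^2-q_s^2/4)$. Hence, for large $D$,
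\begin{equation}\label{E:dom}
\sum_{j\neq0}\Big|\int w_s(x-jD)\Phi_s(x)\,\rd x\Big|\leq\frac12\Big|\int w_s\Phi_s\Big|\neq0 .
\end{equation}

\begin{lemma}\label{L:generic}
If $D$ is large, the following hold for almost every choice of the $\tau_i\in I_i$.
\begin{enumerate}[i)]
\item For $n\in\Z^r$ with $0<|n|_1\leq K$ and $m,m'\leq N+1$, the function $k\mapsto\lambda_{m'}(k+n\cdot q)-\lambda_m(k)$ has only simple zeros. In particular $n\cdot q\neq0$.
\item Two Fermi points at the same energy $\tau_i$ whose momenta differ by $\pm q_s$ form a pair of the class $s$.
\item No $\tau_i$ is a critical value of a band function on the half-line.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $p$ for which $\lambda_{m'}(\cdot+p)-\lambda_m$ has a multiple zero $k$ is countable. Indeed, either $k$ and $k+p$ are both critical points of their bands, or $p$ is a critical value of the difference of two analytic inverse branches. The critical values in iii) are also countable.

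Modulo $D$, the Fermi points at energy $\tau\in I_i$ are given by at most four analytic functions of $\tau$. We claim that a non-trivial integer combination of them, with coefficients of sum zero and modulus at most $K$, is not constant. If there are two functions, one increases and the other decreases, and the claim is clear. If there are four, the combination is analytic on the whole overlap of two bands $m$ and $m+1$. By \eqref{E:limit} its derivative at $\tau=2m$ is $D(\sum_\nu n_\nu/g'(t_\nu)+o(1))$, where $g(t_\nu)=\pm1$. This is non-zero for large $D$.

It follows that $n\cdot q$ is a non-constant analytic function of $(\tau_i)$ for $0<|n|_1\leq K$. Consider next $k'-k-q_s$, where $k,k'$ are Fermi momenta at one energy. This is also non-constant, unless $k'$ and $k$ are rising and falling points of the class $s$. In that case it vanishes only when they are paired. Finally, a non-constant analytic function takes values in a given countable set only on a null set.
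\end{proof}

From now on $D$ and the $\tau_i$ are fixed.

\section{Opening of the gaps}\label{S:gaps}

In this section we open a gap at each energy $\tau_i$. We introduce a large parameter $\ell\in D\N$ and put $\eps:=\ell^{-1/3}$. All statements are for $\eps$ small enough, and the constants $c,C$ do not depend on $\eps$. We write $[p]$ for a point of $(2\pi/\ell)\Z$ nearest to $p$, so that $[p]=p+O(\eps^3)$.

\subsection{A gap criterion}

The criterion applies to $H(U)$ in the plane, and to $H(U+U^+)$ in the half-plane, where $U^+$ is a small Schwartz function of $x$. In the second case the band functions tend to $+\infty$ as $k\to-\infty$. As $k\to+\infty$ they differ from those on the line by $O(k^{-\infty})$, and the differences of their derivatives and of the eigenfunctions tend to zero. This follows by truncating the eigenfunctions, which have Gaussian decay.

We assume that $\tau$ is not a critical value of the band functions or of their periodic limits. Then the Fermi velocities are bounded above and away from zero in modulus. Moreover, $|\lambda_m(k)-\tau|\geq c\min(1,d)$, where $d$ is the distance from $k$ to the Fermi points of the band $m$.

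\begin{lemma}\label{L:gap}
Suppose that the Fermi points at energy $\tau$ are grouped into pairs $\alpha$, each made of a rising and a falling point. Let $W=\sum_\beta w_\beta(x)e^{i\pi_\beta y}$ be real, with $\sum_\beta|w_\beta|\leq C$. It may depend on $\eps$. Assume that:
\begin{enumerate}[i)]
\item every $\pi_\beta$ is at distance at least $c$ from the momentum difference of any two Fermi points, possibly equal, that do not form a pair;
\item for each pair $\alpha$ there is $\beta(\alpha)$ with $|\pi_{\beta(\alpha)}-p_\alpha|\leq C\eps^3$ and
$$ \Big|\int w_{\beta(\alpha)}\Phi_\alpha\Big|\geq c+\sum_{\beta\neq\beta(\alpha),\ |\pi_\beta-p_\alpha|\leq c}\Big|\int w_\beta\Phi_\alpha\Big|. $$
\end{enumerate}
Then, after adding $\eps W$, the operator has no spectrum within $c'\eps$ of $\tau$, for some $c'>0$.
\end{lemma}

\begin{proof}
Let $(m_-,k_-)$ be the falling point of a pair $\alpha$, and let $m_+$ be the band of its rising point. Consider the modes $(m_-,k_-+\xi)$ and $(m_+,k_-+\pi_{\beta(\alpha)}+\xi)$ with $|\xi|\leq\eps^{2/3}$. Let $P$ project onto all these modes, for all pairs, and let $H$ be the perturbed operator. The compression of $H-\tau$ to the range of $1-P$ has an inverse of norm $O(\eps^{-2/3})$. The Schur complement is therefore $P(H-\tau)P+O(\eps^{4/3})$.

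By i), $P(H-\tau)P$ is a direct sum over the pairs. Up to $O(\eps^{4/3})$, each summand is
$$ \begin{pmatrix}v_+\xi&\eps B\\ \eps B^*&v_-\xi\end{pmatrix},\qquad v_+>0>v_-, $$
where $v_\pm$ are the Fermi velocities. The operator $B$ is the constant $g_\alpha=\int w_{\beta(\alpha)}\Phi_\alpha$ plus a combination of truncated translations in $\xi$. By ii) that combination has norm at most $|g_\alpha|-c$. Multiply on both sides by $\operatorname{diag}(|v_+|^{-1/2},|v_-|^{-1/2})$ and put $\varrho=|v_+v_-|^{-1/2}$. With $g_\alpha$ in place of $B$, the resulting matrix has eigenvalues $\pm(\xi^2+\eps^2\varrho^2|g_\alpha|^2)^{1/2}$. With $B$ itself it is thus bounded below in modulus by $c\varrho\eps$. So the Schur complement, and hence $H-\tau$, has an inverse of norm $O(\eps^{-1})$.
\end{proof}

\subsection{The plane}

Put
$$ w_s^{\rm per}:=\sum_{j\in\Z}w_s(\cdot-jD),\qquad W(x,y):=2\sum_{s=1}^rw_s^{\rm per}(x)\cos([q_s]y). $$
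By \eqref{E:dom}, $|\int w_s^{\rm per}\Phi_\alpha|$ is a non-zero constant on the class $s$. By Lemma \ref{L:generic}, the numbers $\pm q_s$ are distinct and condition i) of Lemma \ref{L:gap} holds. We obtain the following statement, which allows for a correction of $W$.

\begin{proposition}\label{P:plane}
Let $W_1'=2\sum_s\operatorname{Re}(w_s'(x)e^{i[q_s]y})$, where $|w_s'|\leq C$. Assume that $|\int(w_s^{\rm per}+w_s')\Phi_\alpha|\geq c$ for every $s$ and every pair $\alpha$ of the class $s$. Then $H(U+\eps W+\eps W_1')$ in the plane has no spectrum within $c'\eps$ of any $\tau_i$.
\end{proposition}

\subsection{The half-plane}

This is where \eqref{E:shift} is used.

\begin{proposition}\label{P:half}
There are a real Schwartz function $U^+(x)$ with $\|U^+\|_\infty<\delta/2$ and a real potential $W^+$ such that $H(U+U^++\eps W^+)$ in the half-plane has no spectrum within $c\eps$ of any $\tau_i$. The potential $W^+$ is $\ell$-periodic in $y$, equals $W$ for $x\geq\ell/5$, and is bounded with all its derivatives uniformly in $\eps$.
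\end{proposition}

\begin{proof}
\emph{Choice of $U^+$.} By Lemma \ref{L:generic}\,iii), the Fermi points at the energies $\tau_i$ depend smoothly on $U^+$ near $0$. The variation of a Fermi momentum in the direction $Z$ is $-\int Zu_m(x,k)^2\rd x/\lambda_m'(k)$. These squares are linearly independent, by Lemma \ref{L:tails}\,ii) with $p=0$. So every non-trivial affine relation among finitely many Fermi momenta defines a closed nowhere dense set of $U^+$.

By Baire's theorem we may choose $U^+$ with the following property. The differences $k'-k$, over all ordered couples of distinct Fermi points at a common energy, are pairwise distinct. They also differ from all the corresponding differences on the line.

\emph{Pairing.} Fix $\tau=\tau_i$ and a large integer $j_0$. To the right of $j_0D$ the Fermi points are close to those on the line. We keep those pairs of Section \ref{S:bands} whose two points both lie there. By \eqref{E:shift}, exactly $n(\tau)$ points to the right of $j_0D$ remain unpaired, and they are rising. On the other hand, all bands tend to $+\infty$ at $-\infty$, and exactly $n(\tau)$ of them are below $\tau$ at $k=j_0D$. So to the left of $j_0D$ the falling points outnumber the rising ones by $n(\tau)$. The finitely many unpaired points can therefore be grouped into pairs with opposite velocities, which we call new.

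\emph{The potential.} Let $W^+=2\sum_\alpha w_\alpha(x)\cos(\pi_\alpha y)$, where $\alpha$ runs over all pairs at all the energies $\tau_i$. For a new pair, take $\pi_\alpha=[p_\alpha]$ and any real $w_\alpha\in C_0^\infty(\R_+^*)$ with $\int w_\alpha\Phi_\alpha\neq0$. For a kept pair of the class $s$, let $w_\alpha$ be the corresponding translate of $w_s$. Take $\pi_\alpha=[p_\alpha]$ if this bump is centered in $x\leq\ell/10$, and $\pi_\alpha=[q_s]$ otherwise. In all cases $\pi_\alpha=p_\alpha+O(\eps^3)$.

The bounded set $\{\pm p_\alpha\}$ accumulates only at the points $\pm q_s$. The differences of unpaired points accumulate only at differences of unpaired points on the line. By Lemma \ref{L:generic}\,ii) and the choice of $U^+$, these two sets have disjoint closures. This is condition i) of Lemma \ref{L:gap}.

For a new pair, $p_\alpha$ is isolated and the sum in condition ii) is empty if $c$ is small. For a kept pair, the sum involves only kept pairs of the same class. If $j_0$ is large, $\Phi_\alpha$ is close in $L^1$ to a translate of $\pm\Phi_s$, so condition ii) follows from \eqref{E:dom}.
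\end{proof}

\section{Construction of an impenetrable wall}\label{S:wall}

In this section we work in the plane. We put
$$ h:=200\pi/\ell,\qquad\phi(y):=\delta\cos(hy), $$
and we correct the potential $U+\phi+\eps W$ near $x=0$ so that the two sides decouple up to order $\eps^K$.

\subsection{An algebra of operators}

For $\nu=(n,n_0)\in\Z^r\times\Z$ put $p_\nu:=\sum_sn_s[q_s]+n_0h=n\cdot q+O(\eps^3)$. Let $\cA$ be the class of families, indexed by $\eps$, of sums
\begin{equation}\label{E:sum}
T=\sum_\nu e^{ip_\nu y}\,t_\nu(k)
\end{equation}
over a fixed finite set of indices. Here $t_\nu(k)$ is an integral operator in $x$. Its kernel $t_\nu(k;x,x')$ stays in a bounded subset of the Schwartz space of $\R^3$ and vanishes for $k$ outside a fixed compact set. The \emph{degree} of $T$ is the largest $|n|_1$ that occurs. Products and adjoints are computed term by term, using $t(k)e^{ipy}=e^{ipy}t(k+p)$.

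The class $\cA$ is stable under products and adjoints. It is also stable under multiplication on either side by $H(U)$, by smooth functions of $k$, and by potentials $w(x)e^{ip_\nu y}$ with $w$ and all its derivatives bounded. Since $h=O(\eps^3)$,
\begin{equation}\label{E:phi}
[\phi,\cA]\subset\eps^3\cA .
\end{equation}
An element of $\cA$ has an integral kernel on $\R^2$ which decays rapidly in $x$, $x'$ and $y-y'$, together with its derivatives.

Fix a smooth function $\theta(k)$ equal to $0$ for $k\leq-1$ and to $1$ for $k\geq1$.

\begin{proposition}\label{P:wall}
There is a real potential $W'=\sum_{j=1}^{K-1}\eps^jW_j'$, where each $W_j'$ is a finite sum of terms $w(x)e^{ip_\nu y}$ with $w$ in a bounded subset of $C_0^\infty(\R)$, such that:
\begin{enumerate}[i)]
\item $W_1'$ satisfies the assumptions of Proposition \ref{P:plane};
\item with $H^w:=H(U+\phi+\eps W+W')$, for every $E$ within $\delta/4$ of $J$ there is an operator $\Theta\in\theta(k)+\cA$ such that
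\begin{equation}\label{E:wall}
\|[H^w,\Theta]\psi\|\leq C\eps^K\|\psi\|+C\|\one_{|k|\leq C}(H^w-E)\psi\|
\end{equation}
for all $\psi$ in the domain of $H_0$. Finitely many families $\Theta$ suffice, and $C$ does not depend on $E$.
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections. We use the constants
$$ Q:=1+K\max_s|q_s|,\qquad R_0:=(N+5)D,\qquad R:=R_0+(2K+3)Q. $$
All the sums below have degree at most $K$, so that $|p_\nu|\leq Q$.

\subsection{Normal form}

Let $T$ be a sum \eqref{E:sum} whose terms are elements of $\cA$ or potentials as above. Its matrix element from the mode $(m,k)$ to the mode $(m',k+p_\nu)$, and the corresponding energy difference, are
$$ T_\nu^{m'm}(k):=\langle t_\nu(k)u_m(\cdot,k),u_{m'}(\cdot,k+p_\nu)\rangle,\qquad \Delta_\nu^{m'm}(k):=\lambda_{m'}(k+p_\nu)-\lambda_m(k). $$
We say that a matrix element is \emph{allowed} in two cases:
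\begin{itemize}
\item $n=0$ and $m=m'$;
\item $n$ is plus or minus the $s$-th basis vector, and the two modes lie within $\eta$ of the two Fermi points of a pair of the class $s$.
\end{itemize}
We fix $\eta>0$ so small that, for allowed elements with $m\leq N$, the energy changes by less than $\delta/(2K)$, and the energies of the modes are within $\delta$ of those of the Fermi points.

Let $\sN(T)$ be obtained by multiplying $T_\nu^{m'm}(k)$ by a cutoff $\Xi_\nu^{m'm}$, defined as follows. It vanishes if $\min(m,m')>N$, and also if $n=0$ and $m=m'$. Otherwise it is $\Xi(k+p_\nu/2)$, where $\Xi\in C_0^\infty(\R)$ equals $1$ on $[-R-Q,R+Q]$. In the second allowed case we modify it smoothly, inside the allowed region, so that it vanishes near the pair. We make this modification symmetric under the exchange of the two modes. Then $\sN(T)\in\cA$, and $\sN$ preserves self-adjointness. The off-diagonal matrix elements of $\phi$ are $O(h)$, so $\sN(\phi)\in\eps^3\cA$.

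For self-adjoint $T$, the equation $i[S,H(U)]=-\sN(T)$ is solved by
\begin{equation}\label{E:hom}
S_\nu^{m'm}=\frac{\Xi_\nu^{m'm}\,T_\nu^{m'm}}{i\,\Delta_\nu^{m'm}} .
\end{equation}
Let us examine the denominators. They are bounded away from zero when $n=0$ and $m\neq m'$. The same is true when $\min(m,m')\leq N$ and $\max(m,m')\geq N+2$, because $\|U\|_\infty\leq3/2$. In that range the sum over the high bands is a reduced resolvent applied to a Schwartz function, or the adjoint of such a term.

In the remaining cases, Lemma \ref{L:generic}\,i) shows that $\Delta_\nu^{m'm}$ has finitely many zeros in a fixed neighborhood of the support of the cutoff. They are uniformly simple and converge as $\eps\to0$. We call them \emph{resonances}, except for those that converge to a pair of the class $s$ with $n$ equal to plus or minus the $s$-th basis vector. Near the latter the cutoff vanishes. Thus \eqref{E:hom} defines a self-adjoint $S\in\cA$ as soon as the matrix elements of $T$ vanish at the resonances.

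This can always be achieved by adding a potential to $T$. Fix $\nu$ with $n\neq0$. The term $w(x)e^{ip_\nu y}$ adds
$$ \int w(x)\,u_m(x,k)\,u_{m'}(x,k+p_\nu)\,\rd x $$
to the matrix element at a resonance $(m,m',k)$. At $\eps=0$, distinct resonances have distinct couples $(k,\lambda_m(k))$, because the fiber eigenvalues are simple. By Lemma \ref{L:tails}\,ii) these linear forms in $w$ are independent. They remain uniformly independent for small $\eps$ on a fixed finite-dimensional subspace of $C_0^\infty(\R)$. So a bounded family $w$ cancels all the resonant elements of index $\nu$. By self-adjointness, the conjugate term $\overline w(x)e^{-ip_\nu y}$ cancels those of index $-\nu$.

We now look for $S=\sum_{j=1}^{K-1}\eps^jS_j$ with self-adjoint $S_j\in\cA$. Put $W_1:=W+W_1'$ and $W_j:=W_j'$ for $j\geq2$. We expand in commutators, and use \eqref{E:phi} to count $[S_j,\phi]$ as a term of order $j+1$. This gives, in operator norm,
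$$ e^{iS}H^we^{-iS}=H(U)+\phi+\sum_{j=1}^{K-1}\eps^j\big(W_j+T_j+i[S_j,H(U)]\big)+O(\eps^K). $$
Here $T_1=0$, and $T_j\in\cA$ is self-adjoint and depends only on the terms of lower order. We proceed by induction on $j$. We choose $W_j'$ so that $W_j+T_j$ vanishes at the resonances, and then define $S_j$ by
$$ i[S_j,H(U)]=-\sN(W_j+T_j)-\one_{j=2}\,\eps^{-2}\sN(\phi). $$
All the terms of order $j$ have degree at most $j$, so Lemma \ref{L:generic} applies at every step.

At the first step we must also ensure part i) of the proposition. Choose first, for $\eps=0$, functions $w_s'$ that cancel the resonant elements of $W$. As they have compact support, $|\int(w_s^{\rm per}+w_s')\Phi_\alpha|$ tends to a non-zero constant when the pair $\alpha$ goes to infinity. So it can vanish for only finitely many $\alpha$. By Lemma \ref{L:tails}\,ii), the linear forms attached to these pairs and to the resonances are jointly independent. A small change of $w_s'$ therefore makes all these numbers non-zero without affecting the resonances. For small $\eps>0$ a further correction of size $O(\eps^3)$ suffices. This proves i).

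We have obtained
\begin{equation}\label{E:NF}
e^{iS}H^we^{-iS}=H(U)+Y+O(\eps^K),\qquad\|Y-\phi\|\leq C\eps,
\end{equation}
where $Y$ is self-adjoint and changes $k$ by at most $Q$. Moreover,
\begin{equation}\label{E:allowed}
\text{all non-zero matrix elements of $Y$ from modes with $m\leq N$, $|k|\leq R$ are allowed.}
\end{equation}

\subsection{The commutator estimate}

Choose $E_*$ in a fixed finite subset of $J$ with $|E-E_*|\leq\delta/2$. Let $\Sigma$ and $\iota$ be given by Lemma \ref{L:label}. There are smooth functions $\theta_m(k)$ which equal $\one_{\iota\geq0}$ on $\Sigma$ and coincide with $\theta(k)$ if $|k|\geq R_0$ or $m>N$. Let $\Theta_0$ multiply the mode $(m,k)$ by $\theta_m(k)$. It belongs to $\theta(k)+\cA$ and commutes with $H(U)$.

For $0\leq j\leq K$, let $F_j:=\kappa_j(k)\,f_j(|H(U)-E_*|)$, where $\kappa_j$ and $f_j$ are smooth, take values in $[0,1]$, and satisfy
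\begin{align*}
\kappa_j(k)&=1\text{ for }|k|\leq R_0+(2j+2)Q, & \kappa_j(k)&=0\text{ for }|k|\geq R_0+(2j+3)Q,\\
f_j(t)&=1\text{ for }t\geq3\delta-j\delta/K, & f_j(t)&=0\text{ for }t\leq3\delta-(j+\tfrac12)\delta/K.
\end{align*}
We claim that, for $j<K$,
\begin{equation}\label{E:nest}
[Y,\Theta_0]=[Y,\Theta_0]F_0,\qquad[Y,F_j]=[Y,F_j]F_{j+1}.
\end{equation}
A mode at which $F_0\neq1$ is of one of two kinds. If $|k|>R_0+2Q$, then $\Theta_0$ takes the same value at this mode and at all the modes to which $Y$ sends it. Otherwise $|k|\leq R$ and $|\lambda_m(k)-E_*|<3\delta$. Then, by \eqref{E:allowed}, $Y$ sends it to modes of $\Sigma$ with the same label. This proves the first identity. Similarly, if $F_{j+1}\neq1$ at a mode, then $F_j$ vanishes there and at all its images under $Y$. This proves the second one.

The fibers of $F_j$ are Lipschitz in $k$, so $\|[\phi,F_j]\|\leq Ch$ and $\|[Y,F_j]\|\leq C\eps$. For $j<K$ we have $|H(U)-E|\geq3\delta/2$ on the range of $F_j$, while $\|Y\|\leq\delta+C\eps$. Hence
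$$ \|F_j\psi\|\leq C\|(H(U)+Y-E)F_j\psi\|\leq C\|\one_{|k|\leq R}(H(U)+Y-E)\psi\|+C\eps\|F_{j+1}\psi\|. $$
Iterating $K$ times and using \eqref{E:nest}, we get
$$ \|[H(U)+Y,\Theta_0]\psi\|\leq C\eps^K\|\psi\|+C\|\one_{|k|\leq R}(H(U)+Y-E)\psi\|. $$
We have $e^{iS}-1=(e^{iS}-1)\one_{|k|\leq C}$ for large $C$. So \eqref{E:NF} gives \eqref{E:wall} for the operator $e^{-iS}\Theta_0e^{iS}$. Let $\Theta\in\theta(k)+\cA$ be the sum of the first $K$ terms of its commutator expansion. Since $[H^w,\Theta_0]$ is bounded and $\|S\|+\|[H^w,S]\|\leq C\eps$, the commutator of the remainder with $H^w$ is $O(\eps^K)$. This completes the proof of Proposition \ref{P:wall}.

\section{Localization}\label{S:loc}

In this section we assemble the potential and prove the results of the introduction.

\subsection{The random potential}

Let $\beta\geq0$ be smooth, equal to $1$ on $[-0.4,0.4]$ and supported in $[-0.6,0.6]$, with $\sum_j\beta(\cdot-j)=1$. Put
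$$ \Gamma:=\{(j\ell,j'\ell):j+j'\text{ even}\},\qquad v(x,y):=\eps^2\beta(x/\ell)\,\beta(y/2\ell). $$
The lattice $\Gamma$ is square, and $\sum_\gamma v(\cdot-\gamma)=\eps^2$. In the plane we define
$$ V_{\rm per}:=U+\phi+\eps W+\sum_{j\in\Z}W'(x-j\ell,y), $$
which is $\ell\Z^2$-periodic. In the half-plane we keep only the walls with $j\geq1$, replace $W$ by $W^+$, and add $U^+$, smoothly truncated between $\ell/10$ and $\ell/5$. In both cases we write $H=H_\omega$. The full potential is bounded by $A+3\delta/2+C\eps<M$, and its derivatives are bounded uniformly in $\eps$ and $\omega$.

The supports of the functions $v(\cdot-\gamma)$ are staggered like bricks. For each $y_0$ there is therefore a parity such that, for all $j$ of that parity,
\begin{equation}\label{E:brick}
\text{the random term is constant on }\{|x-j\ell|\leq0.4\ell,\ |y-y_0|\leq0.3\ell\}.
\end{equation}

Below, $|\cdot|$ is the maximum norm on $\R^2$, and $B_L(a):=\{|\br-a|<L+\frac12\}$. For a bounded open set $B$, let $H_B$ be the Dirichlet restriction of $H$ to $B\cap\Omega$. Put $G_B(E):=(H_B-E)^{-1}$, and let $\|\cdot\|_B$ be the norm of $L^2(B\cap\Omega)$. A \emph{solution in $B$} is a function in that space which solves $H\psi=E\psi$ and vanishes on $B\cap\partial\Omega$.

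We use three standard facts, for bounded energies and potentials.
\begin{itemize}
\item Elliptic regularity: the first magnetic derivatives of a solution are bounded locally in $L^2$ by the solution itself. The same holds at all orders if the derivatives of the potential are bounded.
\item The Combes--Thomas estimate: at distance $d\leq1$ from the spectrum, the resolvent between $\chi_a$ and $\chi_{a'}$ has norm at most $Cd^{-1}e^{-cd|a-a'|}$.
\item By the diamagnetic inequality, $\|\one_B\one_J(H)\|_2^2$ and the number of eigenvalues of $H_B$ below a fixed energy are at most a constant times the area of $B$.
\end{itemize}

\subsection{The estimate at the scale of a cell}

\begin{proposition}\label{P:cell}
Let $E\in J$, $a\in\Z^2\cap\overline\Omega$, $L\geq5\ell$ and $B=B_L(a)$. For every $\omega$ such that $G_B(E)$ exists, every solution $\psi$ in $B$ satisfies
$$ \|\chi_a\psi\|\leq C\eps^K\|G_B(E)\|\,\|\psi\|_B . $$
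\end{proposition}

\begin{proof}
Let $a=(x_0,y_0)$ and $\|\psi\|_B=1$. We write $\approx$ for equality up to $O(\eps^K)$ in $L^2$. It suffices to find $\varphi$ in the domain of $H_B$ with $\chi_a\varphi=\chi_a\psi$ and $(H-E)\varphi\approx0$.

\emph{Horizontal cuts.} Choose $\tau_i$ with $|E-\tau_i|\leq\delta$. As $\phi$ has period $\ell/100$, there are $y_\pm$ with $\pm(y_\pm-y_0)\in[\ell/20,\ell/10]$ and $\phi(y_\pm)=E-\tau_i$. Consider a square of side $\eps^{-3/2}$ centered on one of the lines $y=y_\pm$. There $\phi=E-\tau_i+O(\eps^{3/2})$, while the random term and the higher terms of $W'$ are $O(\eps^2)$.

So on this square $H-E$ differs by a potential of size $O(\eps^{3/2})$ from $H'-\tau_i$. Here $H'$ is the operator of Proposition \ref{P:half} or a magnetic translate of that of Proposition \ref{P:plane}. Extending the difference by zero leaves a gap of size $c\eps$. By the Combes--Thomas estimate, $\psi$ and its first magnetic derivatives are $O(e^{-c\eps^{-1/2}})$ in $L^2(\{|y-y_\pm|\leq1,\ |x-x_0|\leq4\ell\})$.

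Let $\zeta(y)$ be a smooth cutoff equal to $1$ on $[y_-,y_+]$ and supported within distance $1$ of that interval. Then $\psi_0:=\zeta\psi$ satisfies $(H-E)\psi_0\approx0$ on $|x-x_0|\leq4\ell$.

\emph{Vertical cuts.} Choose walls at $x_\pm\in\ell\Z$ satisfying \eqref{E:brick}, with $\pm(x_\pm-x_0)\in[\ell,3\ell]$. Let $\xi_\pm(x)$ be smooth cutoffs equal to $1$ for $|x-x_\pm|\leq\ell/10$ and supported in $|x-x_\pm|\leq\ell/5$.

By a magnetic translation, assume that $x_-=0$. On the rectangle in \eqref{E:brick} we have $H-E=H^w-E'$, with $|E'-E|\leq\eps^2$. Thus $\psi_1:=\xi_-\psi_0$ satisfies
$$ (H^w-E')\psi_1\approx r_-:=[H_0,\xi_-]\psi_0 . $$
The function $r_-$ is supported in $|x|\geq\ell/10$, and $\|(k-x)^pr_-\|\leq C_p$ for all $p\in\N$ by elliptic regularity. Hence $\one_{|k|\leq C}r_-\approx0$ and $\theta(k)r_-\approx\one_{x>0}r_-$. Let $\Theta$ be given by Proposition \ref{P:wall} at the energy $E'$. Then $\Theta r_-\approx\one_{x>0}r_-$, and \eqref{E:wall} yields
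$$ (H^w-E')\Theta\psi_1\approx\one_{x>0}\,r_- . $$
The operator $\theta(k)$ acts only in $y$, with a kernel that decays rapidly off the diagonal. The kernel of $\Theta-\theta(k)$ decays rapidly in $x$ and in $y-y'$. So $\Theta\psi_1$ and its magnetic derivatives are $O(\ell^{-\infty})$ outside $\{|x|\leq\ell/4,\ |y-y_0|\leq\ell/4\}$. After a smooth truncation we get a function $\varphi_-$, supported in the rectangle \eqref{E:brick}, with $(H-E)\varphi_-\approx\one_{x>x_-}r_-$.

At the other wall we use $1-\Theta$. This gives $\varphi_+$ with $(H-E)\varphi_+\approx\one_{x<x_+}[H_0,\xi_+]\psi_0$. The function
$$ \varphi:=\varphi_-+\varphi_++\one_{x_-<x<x_+}(1-\xi_--\xi_+)\psi_0 $$
has the required properties, since the commutator terms cancel. If $\Omega$ is the half-plane and $x_-\leq0$, we omit $\varphi_-$, $\xi_-$ and the condition $x>x_-$.
\end{proof}

\subsection{Multiscale analysis}

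Let $B$ be contained in a square of side $CL$, with $L\geq\ell$ large. We have the Wegner estimate
\begin{equation}\label{E:Wegner}
\dP\big(\|G_B(E)\|\geq1/t\big)\leq C\eps^{-2}L^4t\leq L^6t,\qquad E\in J,\ 0<t\leq1 .
\end{equation}
Indeed, let $F$ be continuous, equal to $-2t$ below $E-t$, to $0$ above $E+t$, and affine in between. Then $\tr F(H_B)$ is non-decreasing in each $\omega_\gamma$ and is $O(L^2t)$. Since $\sum_\gamma v(\cdot-\gamma)=\eps^2$, the sum of its partial derivatives is almost everywhere $\eps^2$ times the number of eigenvalues in $[E-t,E+t]$. Integrating over each of the $O(L^2)$ variables gives \eqref{E:Wegner}.

We call $B_L(a)$ \emph{good} at $E$ if every solution in it satisfies $\|\chi_a\psi\|\leq(4L+2)^{-1}\|\psi\|_{B_L(a)}$. For integer $L$ this implies $\|\chi_a\psi\|\leq\frac12\max_{|a'-a|\leq L}\|\chi_{a'}\psi\|$.

Good boxes form barriers. Let $\zeta\in C_0^\infty(B)$ equal $1$ on a set $X$, with bounded first and second derivatives. Suppose that all the boxes $B_{L'}(a')$ centered within distance $d$ of $\supp\nabla\zeta$ are good and contained in $B$. Iterating the last inequality shows that a solution in $B$ is $O(2^{-d/L'})\|\psi\|_B$ on each unit square near $\supp\nabla\zeta$. Since $\zeta\psi=G_B(E)[H_0,\zeta]\psi$, we obtain
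\begin{equation}\label{E:barrier}
\|\psi\|_X\leq CL\,2^{-d/L'}\,\|G_B(E)\|\,\|\psi\|_B .
\end{equation}

\begin{lemma}\label{L:MSA}
Let $\eps$ be small enough and $L_0:=\lceil5\ell\rceil$. For all $E\in J$, $a\in\Z^2$ and integers $L\geq L_0$, there is an event $\cG(a,L)$, depending only on the potential in $B_L(a)$, on which $B_L(a)$ is good. Its complement has probability at most
$$ P(L):=\exp\big(-70(\log L)^{3/2}(\log L_0)^{-1/2}\big). $$
\end{lemma}

\begin{proof}
If $a\notin\overline\Omega$ there is nothing to prove. For $L\leq L_0^2$, let $\cG(a,L)$ be the event $\|G_{B_L(a)}(E)\|\leq L^{106}$. By \eqref{E:Wegner} it fails with probability at most $L^{-100}\leq P(L)$. Since $L\leq C\eps^{-6}$ and $K>6\cdot107$, Proposition \ref{P:cell} shows that the box is good on this event.

For $L>L_0^2$, put $L':=\lceil L^{2/3}\rceil$ and consider the two annuli
$$ L/8\leq|a'-a|\leq3L/8,\qquad5L/8\leq|a'-a|\leq7L/8 . $$
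Let $\cG(a,L)$ be the event that $\|G_{B_L(a)}(E)\|\leq\exp(L^{1/4})$ and that, in at least one of the annuli, $\cG(a',L')$ holds for all $a'$. By \eqref{E:barrier} with $d=L/10$, the box is then good. The events attached to the two annuli are independent. So the probability of failure is at most
$$ L^6\exp(-L^{1/4})+\big(4L^2P(L')\big)^2 . $$
As $2(2/3)^{3/2}>1.08$ and $P(L)\leq L^{-70}$, we have $P(L')^2\leq L^{-5}P(L)$. The sum is therefore at most $P(L)$ when $L_0$ is large.
\end{proof}

We now fix $\eps$. Note that $P(L)$ decays faster than any power of $L$.

\subsection{Proofs of Theorem \ref{T:random} and Corollary \ref{C:Hall}}

Fix $p\geq12$. For $X\subset B$, we call $(X,B)$ \emph{regular} at energy $E$ and scale $L$ if $\|G_B(E)\|\leq L^{3p}$ and every solution in $B$ satisfies $\|\psi\|_X\leq L^{-p}\|\psi\|_B$.

\begin{lemma}\label{L:dyn}
Let $X_1\subset B_1$ and $X_2\subset B_2$ have area $O(L^2)$. Suppose that for each $E\in J$ there are two independent events, each of probability at least $1-CL^{6-3p}$, on which $(X_1,B_1)$ and $(X_2,B_2)$ respectively are regular. Then
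$$ \dE\Big[\sup_{|f|\leq1}\|\one_{X_1}f(H)\one_J(H)\one_{X_2}\|_1\Big]\leq CL^{2-p}. $$
\end{lemma}

\begin{proof}
Split $J$ into $O(L^{4p})$ Borel sets $\Delta$ of diameter at most $L^{-4p}$, and pick $E_\Delta\in\Delta$. Outside an event of probability $O(L^{4p}L^{12-6p})$, at least one of the two couples is regular at each $E_\Delta$. That event contributes $O(L^{14-2p})$ to the expectation.

Suppose that $(X,B)$ is regular at $E=E_\Delta$, and let $\psi$ be in the domain of $H$. Then $\psi-G_B(E)\one_B(H-E)\psi$ is a solution in $B$, so
$$ \|\psi\|_X\leq L^{-p}\|\psi\|_B+2L^{3p}\|(H-E)\psi\|_B . $$
Apply this to the images under $\one_\Delta(H)$ of an orthonormal basis, and sum the squares. We get $\|\one_X\one_\Delta(H)\|_2\leq3L^{-p}\|\one_B\one_\Delta(H)\|_2$. Summing the squares over $\Delta$, we obtain a partition $J=J_1\cup J_2$ with $\|\one_{X_\nu}\one_{J_\nu}(H)\|_2\leq CL^{1-p}$ for $\nu=1,2$. Since $\|\one_{X_\nu}\one_J(H)\|_2\leq CL$, the trace norm in the statement is at most $CL^{2-p}$.
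\end{proof}

To prove \eqref{E:DL}, we may assume that $L:=\lfloor|a-a'|/4\rfloor$ is large. Let $X_1,X_2$ be the unit squares at $a,a'$, and let $B_1=B_L(a)$, $B_2=B_L(a')$. The potentials in $B_1$ and $B_2$ are independent. Consider the event that $\|G_{B_1}(E)\|\leq L^{3p}$ and that $\cG(a'',\lceil\sqrt L\rceil)$ holds whenever $L/8\leq|a''-a|\leq3L/8$. On this event $(X_1,B_1)$ is regular, by \eqref{E:barrier}. It fails with probability $O(L^{6-3p})$, by \eqref{E:Wegner} and Lemma \ref{L:MSA}. The same holds at $a'$. Since $p$ is arbitrary, Lemma \ref{L:dyn} proves Theorem \ref{T:random}.

For Corollary \ref{C:Hall}, take $J=[-M,\Lambda]$. There is no spectrum below $-M$, so \eqref{E:DL} gives dynamical localization on $(-\infty,\Lambda]$. It also shows that the Fermi projections decay faster than any power, uniformly for Fermi energies up to $\Lambda$. By Lemma \ref{L:MSA} and the Borel--Cantelli lemma, a given $E\in J$ is almost surely not an eigenvalue. So the integrated density of states is continuous there.

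For a bounded ergodic potential, these two properties imply that the Hall conductance is integer valued and continuous in the Fermi energy \cite[Theorems 2.1 and 2.2]{GKS2}. A rotation and a dilation reduce $\Gamma$ to the lattice $\Z^2$ used there. The Hall conductance is thus constant on $(-\infty,\Lambda)$, and it vanishes below the spectrum.

\subsection{Proof of Theorem \ref{T:all}}\label{SS:all}

Let $(J_n)$ be an increasing sequence of compact subsets of $\cO_M$ such that every compact subset of $\cO_M$ lies in one of them. Let $V^{(n)}_\omega$ be independent potentials on $\Omega$, built as above for $J_n$, with parameters $\ell_n$ and $\eps_n$. Choose radii with $\varrho_{n+1}\geq10^4\varrho_n$, so large that the following holds for all $L\geq\varrho_n/100$. We have $\ell_n\leq L^{1/4}$, and for the $n$-th potential $\cG(a,\lceil\sqrt L\rceil)$ fails with probability at most $L^{-n}$.

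Let $(\zeta_n)$ be a smooth non-negative partition of unity in which $\zeta_{n-1}$ gives way to $\zeta_n$ within distance $1$ of $\{|\br|=\varrho_n\}$. Put
$$ V_\omega:=\sum_n\zeta_nV_\omega^{(n)} . $$
This potential is smooth and $|V_\omega|\leq M$. Fix a compact $J\subset\cO_M$ and $p\geq12$. For large $L$ set
\begin{align*}
X_1&=\{|\br|<L/64\}, & B_1&=\{|\br|<L/16\},\\
X_2&=\{L<|\br|<2L\}, & B_2&=\{L/8<|\br|<8L\}.
\end{align*}
The potentials in $B_1$ and $B_2$ are independent. The estimate \eqref{E:Wegner} holds in both sets, with right-hand side $L^6t$. Indeed, $\sum_n\eps_n^{-2}\sum_\gamma\partial V_\omega/\partial\omega^{(n)}_\gamma=1$, and $\eps_n^{-2}\leq L$ for all the indices $n$ that occur.

Consider the three annuli where $|\br|$ lies in $[L/64,L/16]$, $[L/8,L/2]$ and $[2L,8L]$. Each contains an annulus of width $L/100$ on which $V_\omega$ coincides with a single $V_\omega^{(n)}$, and these indices tend to infinity with $L$. So for $E\in J$ and large $L$, all boxes of radius $\lceil\sqrt L\rceil$ in these three smaller annuli are good, except with probability $O(L^{-3p})$. By \eqref{E:barrier}, the assumptions of Lemma \ref{L:dyn} are satisfied.

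We apply that lemma along $L=2^j$ and sum over $j$. Since $p$ is arbitrary, we find that almost surely
$$ \sup_{|f|\leq1}\big\||\br|^pf(H)\one_{J_n}(H)\one_{|\br|\leq n}\big\|<\infty\qquad\text{for all }n,p\in\N . $$
Let $V$ be one such realization. The dynamical bound of Theorem \ref{T:all} follows. By the RAGE theorem, $\one_J(H)\psi$ belongs to the pure point subspace for every compact $J\subset\cO_M$ and every compactly supported $\psi$. So the spectrum in $\cO_M$ is pure point. When $M=1$, the complement of $\cO_M$ is countable and carries no continuous spectrum. This completes the proof.

\end{document}
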